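\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dA}{\,\mathrm{d}r\,\mathrm{d}z}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Liouville theorems below the vorticity exponent $5/3$\\
for steady axisymmetric Navier--Stokes flows with swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady axisymmetric Navier--Stokes flows with swirl are considered in the whole space, and with
no-slip condition in a half-space or an exterior domain. It is shown that an unforced flow tending to
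zero at infinity is trivial if its vorticity is $o(|x|^{-14/9})$. The classical energy method requires
$o(|x|^{-5/3})$, while a finite Dirichlet integral corresponds to the exponent $3/2$. In the whole
space and in exterior domains it also suffices that the azimuthal vorticity alone is
$o(|x|^{-29/18})$. Both results follow from an estimate for the defect in the energy equality.
\end{abstract}

\section{Introduction}

We study the steady Navier--Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
-\Delta u+u\cdot\nabla u+\nabla p&=f &&\text{in }\Omega,\\
\Div u&=0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,\\
u(x)&\to0 &&\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
The domain $\Omega$ is $\R^3$, the half-space $\R^3_+=\{x_3>0\}$, or a smooth exterior domain that is
invariant under rotations about the $x_3$-axis. The force $f$ is smooth and has bounded support.
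By a \emph{$D$-solution} we mean a solution that is smooth up to the boundary and satisfies
$\nabla u\in L^2(\Omega)$. Its vorticity is denoted by $\omega=\curl u$.

The Liouville problem asks whether every $D$-solution with $f=0$ vanishes; see
\cite[Remark X.9.4]{Galdi}. In $\R^3$ the answer is affirmative for axisymmetric flows without swirl
\cite{KNSS,KPR}, and more generally when the vorticity lies in a fixed plane \cite{Plane}. It is not
known for axisymmetric flows with swirl. \textsc{Galdi} \cite[Theorem X.9.5]{Galdi} showed that
$u\in L^{9/2}(\R^3)$ implies $u=0$, and \textsc{Chae} and \textsc{Wolf} \cite{ChaeWolf} weakened this
condition by a logarithm. \textsc{Tsai} \cite{Tsai} gave local integral criteria that also cover the
half-space. For the vorticity, \textsc{Kozono}, \textsc{Terasawa} and \textsc{Wakasugi} \cite{KTW}
proved, for $f=0$ and without symmetry, that
\begin{equation}\label{KTW}
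\int_{\R^3}|\nabla u|^2\dd x\le C\Big(\limsup_{|x|\to\infty}|x|^{5/3}|\omega(x)|\Big)^3 .
\end{equation}
The axisymmetric criteria of \textsc{Wang} \cite{Wang} and \textsc{Zhao} \cite{Zhao} measure decay by
the distance to the axis, and they too require an exponent above $5/3$ for the vorticity.
\textsc{Chae}'s condition $\Delta u\in L^{6/5}(\R^3)$ \cite{Chae} has the scaling of the Dirichlet
integral, but concerns one more derivative.

The exponent $5/3$ has a simple origin. If $|\omega|\le C|x|^{-\kappa}$, then
$|u|\le C|x|^{1-\kappa}$, and the energy flux through a sphere of radius $R$ is at most
$CR^{5-3\kappa}$. For $3/2<\kappa<5/3$ the Dirichlet integral is finite, but this bound diverges.
The purpose of this article is to show that $5/3$ is not the threshold for axisymmetric flows with
swirl. To our knowledge, no Liouville theorem for such flows was available under a bound on the
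vorticity alone with an exponent below $5/3$.

We localize the energy identity to a thin neighbourhood of the stream surface $\psi=0$, where $\psi$
is the Stokes stream function. Cutting off along stream surfaces produces viscous errors only.
Integration over regions bounded by streamlines goes back to the Prandtl--Batchelor theorem
\cite{Batchelor}, and a truncated stream function is used as a test function by \textsc{Sun} and
\textsc{Zhang} \cite{SunZhang} in a Liouville theorem for plane flows along a moving wall. We control
the errors with the truncation estimate of \textsc{Boccardo} and \textsc{Gallou\"et} \cite{BG}.
A second cut-off is made on a cylinder, with different profiles for the meridional velocity and for
the swirl. The profiles are matched so that the swirl drops out of the convective term exactly.

Let $(r,\theta,z)$ be cylindrical coordinates. A vector field is axisymmetric if its components in
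the frame $(e_r,e_\theta,e_z)$ do not depend on $\theta$. For such a velocity field we write
\begin{equation}\label{split}
u=b+u_\theta e_\theta,\quad b:=u_re_r+u_ze_z,\qquad
\omega=\omega_m+\omega_\theta e_\theta,\quad \omega_m:=\omega_re_r+\omega_ze_z,
\end{equation}
and we put
\[
A_\alpha:=\limsup_{|x|\to\infty}|x|^\alpha|\omega_\theta(x)|,\qquad
B_\beta:=\limsup_{|x|\to\infty}|x|^\beta|\omega_m(x)|,\qquad
\calD:=\int_\Omega|\omega|^2\dd x-\int_\Omega f\cdot u\dd x .
\]
Since $\|\omega\|_2=\|\nabla u\|_2$, the energy equality is the statement $\calD=0$.

\begin{thm}[Main Theorem]\label{main}
Let $u$ be an axisymmetric $D$-solution of \eqref{NS}.
\begin{enumerate}
\item[(a)] Let $\alpha,\beta>3/2$ satisfy $\alpha+2\beta=14/3$. If $A_\alpha$ and $B_\beta$ are
finite, then
\begin{equation}\label{mainA}
|\calD|\le C\,A_\alpha^{3/4}B_\beta^{3/2}
\end{equation}
with $C=C(\alpha)$.
\item[(b)] Let $\Omega$ be $\R^3$ or an exterior domain. If $A_{29/18}$ is finite, then
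\begin{equation}\label{mainB}
|\calD|\le C\,A_{29/18}^{18/7}
\end{equation}
with an absolute constant $C$.
\end{enumerate}
In particular, the energy equality holds under each of the following conditions:
\begin{enumerate}
\item[(i)] $\omega=o(|x|^{-14/9})$;
\item[(ii)] $\omega_\theta=O(|x|^{-3/2-\varepsilon})$ for some $\varepsilon>0$, and
$\omega_m=O(|x|^{-19/12})$;
\item[(iii)] $\omega_\theta=o(|x|^{-29/18})$, and $\Omega$ is $\R^3$ or an exterior domain.
\end{enumerate}
If $f=0$, each of these conditions implies $u=0$.
\end{thm}

Like \eqref{KTW}, the estimates \eqref{mainA} and \eqref{mainB} are invariant under the scaling
$u\mapsto\lambda u(\lambda\,\cdot)$. Condition (i) removes two thirds of the gap between $5/3$ and
$3/2$. It allows the velocity to decay almost as slowly as $|x|^{-5/9}$, whereas $L^{9/2}$ corresponds
to $|x|^{-2/3}$. Condition (iii) prescribes no rate of decay for the swirl.

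\begin{rem}
Theorem \ref{main} does not solve the full axisymmetric Liouville problem. The pointwise decay known
for arbitrary axisymmetric $D$-solutions (see \cite{CPZ}) is weaker than (i)--(iii). We also leave
open the case $\omega=O(|x|^{-\kappa})$ with $3/2<\kappa\le14/9$. Our hypotheses require decay along
the axis as well as away from it, so they neither contain nor follow from those of \cite{Wang,Zhao}.
\end{rem}

\section{Preliminaries}

This section fixes the notation and collects two estimates. Throughout, $u$ is an axisymmetric
$D$-solution, extended by zero to $\R^3$. The extension is bounded, locally Lipschitz and solenoidal,
and its curl is the zero extension of $\omega$. The letter $C$ denotes constants that depend only on
the exponents $\alpha$ and $\beta$.

\subsection{Stream function, swirl and test fields}

We regard axisymmetric scalar functions as functions on the half-plane $\{(r,z):r\ge0\}$. Integrals
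over this half-plane are written $\iint$, so that $\int_{\R^3}F\dd x=2\pi\iint F\,r\dA$. Put
\[
\psi(r,z):=\int_0^r s\,u_z(s,z)\dd s,\qquad
\Gamma(r,z):=r\,u_\theta(r,z)=\int_0^r s\,\omega_z(s,z)\dd s .
\]
Then
\begin{equation}\label{rel}
\partial_r\psi=ru_z,\qquad \partial_z\psi=-ru_r,\qquad
\partial_r\Gamma=r\omega_z,\qquad \partial_z\Gamma=-r\omega_r .
\end{equation}
In particular, $\nabla\psi$ and $\Gamma$ are locally Lipschitz, $|\nabla\psi|=r|b|$ and
$|\nabla\Gamma|=r|\omega_m|$. From $\omega_\theta=\partial_zu_r-\partial_ru_z$ we obtain
\begin{equation}\label{lap}
\partial_r^2\psi+\partial_z^2\psi=u_z-r\omega_\theta,\qquad
\partial_r\Big(\frac{\partial_r\psi}{r}\Big)+\partial_z\Big(\frac{\partial_z\psi}{r}\Big)
=-\omega_\theta .
\end{equation}
If $\Omega=\R^3_+$, then $\psi=0$ for $z\le0$. The pointwise inequality $|u_\theta|/r\le|\nabla u|$
gives
\begin{equation}\label{hardy}
u_\theta/r\in L^2(\R^3).
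\end{equation}
The field $b$ is the average of $u$ and its mirror image in a plane through the axis. Hence $b$ is
locally Lipschitz and solenoidal, and $\curl b=\omega_\theta e_\theta$.

We call a vector field on $\R^3$ \emph{admissible} if it is locally Lipschitz, solenoidal and zero
outside $\Omega$. For an admissible $\varphi$ with compact support, integration by parts in
\eqref{NS} yields
\begin{equation}\label{weak}
\int\omega\cdot\curl\varphi\dd x-\int f\cdot\varphi\dd x
=\int(u\times\omega)\cdot\varphi\dd x=\int u\otimes u:\nabla\varphi\dd x .
\end{equation}

\subsection{Pointwise decay}

\begin{lem}\label{decay}
Let $3/2<\alpha<2$ and $A_\alpha<A<\infty$. There is $R_0>0$ such that for $|x|\ge R_0$
\begin{equation}\label{decA}
|\omega_\theta|\le A|x|^{-\alpha},\qquad |b|\le CA|x|^{1-\alpha},\qquad
|\psi|\le CA\,r^2|x|^{1-\alpha}.
\end{equation}
If in addition $3/2<\beta<2$ and $B_\beta<B<\infty$, then $R_0$ can be chosen so that for
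$|x|\ge R_0$
\begin{equation}\label{decB}
|\nabla\Gamma|\le B\,r|x|^{-\beta},\qquad |\Gamma|\le CB\,r^2|x|^{-\beta}.
\end{equation}
\end{lem}

\begin{proof}
The bounds for $\omega_\theta$ and $\nabla\Gamma$ hold by definition. Let $v$ be the Biot--Savart
integral of $\omega_\theta e_\theta$. The function $|\omega_\theta|$ is at most $A|x|^{-\alpha}$ plus
a bounded function of compact support, and
\[
\int_{\R^3}|x-y|^{-2}|y|^{-\alpha}\dd y=C|x|^{1-\alpha}.
\]
Thus $|v|\le CA|x|^{1-\alpha}+O(|x|^{-2})$ at infinity. The difference $b-v$ is harmonic and tends to
zero, so $b=v$. This proves the bound for $b$.

Now let $F$ be locally bounded with $|F|\le M|x|^{-\sigma}$ for large $|x|$, where $M>0$ and
$0<\sigma<2$. We claim that
\[
\Big|\int_0^r sF(s,z)\dd s\Big|\le C_\sigma M\,r^2|x|^{-\sigma}\qquad\text{for large }|x| .
\]
If $|z|\ge r$, the segment of integration has distance at least $|x|/\sqrt2$ from the origin, and the
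claim follows. If $|z|\le r$, the integral is at most $Mr^{2-\sigma}/(2-\sigma)+O(1)$ in modulus, and
$r\ge|x|/\sqrt2$, so the claim follows again. The choices $F=u_z$, $\sigma=\alpha-1$ and
$F=\omega_z$, $\sigma=\beta$ give the bounds for $\psi$ and $\Gamma$.
\end{proof}

We always take $R_0$ so large that the ball $\{|x|<R_0\}$ contains the support of $f$ and, if $\Omega$
is an exterior domain, the set $\R^3\setminus\Omega$. Since $\alpha>3/2$, it follows from
\eqref{hardy} and \eqref{decA} that on every infinite cylinder $Z=\{r\le R\}\subset\R^3$
\begin{equation}\label{cyl}
u\in L^2(Z),\qquad \psi/r\in L^2(Z),\qquad \omega_\theta\in L^1(Z).
\end{equation}

\subsection{Thin layers of streamlines}

For $\rho,R,c>0$ we introduce
\[
E_\rho:=\{(r,z):\ \rho\le|x|\le2\rho,\ r\le2R,\ |\psi|<2c\},\qquad w_\rho:=\min\{\rho,R\}.
\]
The dependence on $R$ and $c$ is suppressed in the notation. The next lemma is a local form of the
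truncation estimate in \cite{BG}.

\begin{lem}\label{layer}
Assume \eqref{decA}, and let $\rho\ge2R_0$. Then
\begin{align}
\iint_{E_\rho}|\nabla\psi|^2\dA&\le C\,Ac\,\rho^{2-\alpha}\,w_\rho,\label{layer2}\\
\iint_{E_\rho}|\nabla\psi|\dA&\le C\,(Ac)^{1/2}\rho^{(3-\alpha)/2}\,w_\rho.\label{layer1}
\end{align}
\end{lem}

\begin{proof}
On $E_\rho$ we have $r\le2w_\rho$. Choose a smooth function $0\le\xi\le1$ that equals $1$ on
$E_\rho$, is supported in
\[
Q:=\{\rho/2\le|x|\le4\rho,\ 0\le r\le4w_\rho\},
\]
and satisfies $|\nabla\xi|\le C/w_\rho$. The area of $Q$ is at most $32\rho w_\rho$. Let
$T(s):=\max\{-2c,\min\{s,2c\}\}$. We multiply the first equation in \eqref{lap} by $\xi T(\psi)$ and
integrate by parts. There is no boundary term, because $\psi=0$ for $r=0$. This gives
\[
\iint_{\{|\psi|<2c\}}\xi|\nabla\psi|^2\dA
=-\iint T(\psi)\big(\xi(u_z-r\omega_\theta)+\nabla\xi\cdot\nabla\psi\big)\dA .
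\]
On $Q$ we have $|\nabla\xi||\nabla\psi|\le Cr|b|/w_\rho\le C|b|$. By \eqref{decA}, the integrand on
the right is therefore at most $CcA\rho^{1-\alpha}$ in modulus, which proves \eqref{layer2}. The
Cauchy--Schwarz inequality then yields \eqref{layer1}.
\end{proof}

\section{Proof of Main Theorem}

In this section $3/2<\alpha<2$ and $A_\alpha<A<\infty$, so that \eqref{decA} holds. We fix a function
$h\in C_0^\infty((-2,2))$ with $h(s)=s$ for $|s|\le1$, and a function $\lambda\in C_0^\infty((-2,2))$
with $\lambda=1$ on $[-1,1]$. For $c>0$ and $R\ge2R_0$ we define
\begin{equation}\label{cutoffs}
H(s):=c\,h(s/c),\qquad \zeta(r):=\lambda(r/R),\qquad \eta(r):=\zeta(r)-\tfrac12 r\zeta'(r).
\end{equation}
The function $H$ is supported in $\{|s|<2c\}$, its second derivative vanishes for $|s|\le c$, and
\begin{equation}\label{Hbounds}
|H(s)|\le C\min\{|s|,c\},\qquad |H'|\le C,\qquad |H''|\le C/c,\qquad |H'''|\le C/c^2 .
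\end{equation}
Both $\zeta$ and $\eta$ equal $1$ for $r\le R$ and $0$ for $r\ge2R$, and their derivatives of order
$k\le2$ are bounded by $CR^{-k}$. None of these functions needs to have a sign.

We begin with a localized energy identity.

\begin{prop}\label{identity}
Let $R\ge2R_0$ and $c>\max_{|x|\le R_0}|\psi|$. Then
\begin{equation}\label{id}
\int H'(\psi)\big(\eta\,\omega_\theta^2+\zeta\,|\omega_m|^2\big)\dd x-\int f\cdot u\dd x
=2\pi\,(I_1+I_2+I_3-J),
\end{equation}
where
\begin{align*}
I_1&:=\iint\eta\,H''(\psi)\,\omega_\theta\,|\nabla\psi|^2\dA,\\
I_2&:=\iint\Big(2H'(\psi)\,\eta'\,ru_z\omega_\theta+H(\psi)\Big(\frac{\eta'}{r}\Big)'r\omega_\theta
-H'(\psi)\,\zeta'\,\frac{\Gamma\,\partial_r\Gamma}{r}\Big)\dA,\\
I_3&:=\iint H(\psi)\,\eta'\,u_r\,\omega_\theta\dA,\\
J&:=\iint\zeta\,H''(\psi)\,\frac{\Gamma\,\nabla\Gamma\cdot\nabla\psi}{r}\dA .
\end{align*}
\end{prop}

\begin{proof}
Put $\chi:=\eta\,H(\psi)$ and
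\begin{equation}\label{phi}
\begin{aligned}
\varphi&:=-\frac{\partial_z\chi}{r}\,e_r+\frac{\partial_r\chi}{r}\,e_z+\zeta H'(\psi)\,u_\theta e_\theta\\
&\phantom{:}=\eta H'(\psi)\,b+\frac{\eta'}{r}H(\psi)\,e_z+\zeta H'(\psi)\,u_\theta e_\theta .
\end{aligned}
\end{equation}
The first expression shows that $\varphi$ is solenoidal, and the second that it is locally Lipschitz.
It vanishes outside $\Omega$: there $u=0$, and moreover $\psi=0$ in the case of the half-space and
$\eta'=0$ in the case of an exterior domain. Thus $\varphi$ is admissible. It coincides with $u$ on
the support of $f$. By \eqref{rel},
\begin{equation}\label{curlphi}
\begin{gathered}
(\curl\varphi)_\theta=\eta H'(\psi)\,\omega_\theta-\eta H''(\psi)\frac{|\nabla\psi|^2}{r}
-2\eta'H'(\psi)\,u_z-\Big(\frac{\eta'}{r}\Big)'H(\psi),\\
(\curl\varphi)_r=-\frac1r\,\partial_z\big(\zeta H'(\psi)\Gamma\big),\qquad
(\curl\varphi)_z=\frac1r\,\partial_r\big(\zeta H'(\psi)\Gamma\big).
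\end{gathered}
\end{equation}
Since $u$ is bounded and $\omega\in L^2$, it follows from \eqref{cyl} that $\varphi$, $\curl\varphi$
and $\chi/r$ belong to $L^2(\R^3)$.

The support of $\varphi$ need not be bounded in $z$. With $\lambda_L(z):=\lambda(z/L)$, the fields
\[
\varphi_L:=\lambda_L\varphi-\lambda_L'\,\frac{\chi}{r}\,e_r
\]
are admissible for large $L$ and have compact support. (They are Lipschitz near the axis because
$\psi/r^2=\int_0^1s\,u_z(sr,z)\dd s$.) For $L\ge1$,
\[
|\varphi_L-\lambda_L\varphi|+|\curl\varphi_L-\lambda_L\curl\varphi|\le CL^{-1}\big(|\varphi|+|\chi|/r\big).
\]
Hence $\varphi_L\to\varphi$ and $\curl\varphi_L\to\curl\varphi$ in $L^2$. As $u\times\omega\in L^2$,
we may pass to the limit in \eqref{weak} and obtain
\begin{equation}\label{weakphi}
\int\omega\cdot\curl\varphi\dd x-\int f\cdot u\dd x=\int(u\times\omega)\cdot\varphi\dd x .
\end{equation}
By \eqref{rel} and \eqref{curlphi},
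\begin{equation}\label{visc}
\int\omega\cdot\curl\varphi\dd x
=\int H'(\psi)\big(\eta\,\omega_\theta^2+\zeta\,|\omega_m|^2\big)\dd x-2\pi\,(I_1+I_2-J).
\end{equation}

It remains to compute the right-hand side of \eqref{weakphi}. With $S:=\Gamma^2/2$,
\[
u\times\omega=\Big(\frac{\partial_rS}{r^2}-u_z\omega_\theta\Big)e_r
-\frac{b\cdot\nabla\Gamma}{r}\,e_\theta
+\Big(\frac{\partial_zS}{r^2}+u_r\omega_\theta\Big)e_z .
\]
We introduce $a:=(\eta-\zeta)/r^2=-\zeta'/(2r)$. The choice of $\eta$ in \eqref{cutoffs} ensures that
\[
a'=\frac{\zeta'-r\zeta''}{2r^2}=\frac{\eta'}{r^2}.
\]
Using the second expression in \eqref{phi} and then \eqref{rel}, we find
\begin{align*}
r\,(u\times\omega)\cdot\varphi
&=a\,H'(\psi)\,r\,b\cdot\nabla S+a'H(\psi)\,\partial_zS+H(\psi)\,\eta'u_r\omega_\theta\\
&=\partial_r\big(aH(\psi)\big)\,\partial_zS-\partial_z\big(aH(\psi)\big)\,\partial_rS
+H(\psi)\,\eta'u_r\omega_\theta .
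\end{align*}
The swirl thus enters only through the Jacobian of the pair $(aH(\psi),S)$. The function $aH(\psi)$
is bounded, Lipschitz and supported in the strip $\{R\le r\le2R\}$. On this strip
$\nabla S=\Gamma\nabla\Gamma$ is integrable, by \eqref{hardy} and $\omega\in L^2$. The Jacobian of
$(\lambda_L\,aH(\psi),S)$ has integral zero, since both entries are locally Lipschitz and the first
has compact support. Letting $L\to\infty$, we see that the same is true for $(aH(\psi),S)$. Therefore
$\int(u\times\omega)\cdot\varphi\dd x=2\pi I_3$. Together with \eqref{weakphi} and \eqref{visc}, this
proves \eqref{id}.
\end{proof}

From now on we link the two cut-off parameters by
\begin{equation}\label{link}
c=\mu R^{\alpha-1/3},
\end{equation}
where $\mu>0$ is fixed and will be chosen at the end. Note that $c\to\infty$ as $R\to\infty$. The next
step disposes of all terms except $J$.

\begin{prop}\label{reduction}
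With $c$ given by \eqref{link},
\[
|\calD|\le C(\mu A)^{3/2}+2\pi\limsup_{R\to\infty}|J| .
\]
\end{prop}

\begin{proof}
As $R\to\infty$, the functions $\eta H'(\psi)$ and $\zeta H'(\psi)$ remain bounded and tend to $1$
pointwise. By dominated convergence, the left-hand side of \eqref{id} tends to $\calD$.

Fix $R_1\ge2R_0$, and let $\rho$ run through the numbers $2^kR_1$, $k\ge0$. For large $R$ we have
$H''(\psi)=0$ on $\{|x|\le R_1\}$, so the integrand of $I_1$ vanishes outside $\bigcup_\rho E_\rho$.
From \eqref{decA}, \eqref{layer2} and \eqref{Hbounds} we obtain
\[
|I_1|\le\frac Cc\sum_\rho A\rho^{-\alpha}\cdot Ac\,\rho^{2-\alpha}w_\rho
\le CA^2\sum_\rho\rho^{3-2\alpha}\le CA^2R_1^{3-2\alpha}.
\]
Since $\alpha>3/2$ and $R_1$ is arbitrary, $I_1\to0$ as $R\to\infty$.

The integrand of $I_2$ is supported in $\{R\le r\le2R\}$. By \eqref{decA} and $|H(\psi)|\le C|\psi|$,
its first two terms are bounded by $CA^2|x|^{1-2\alpha}$. Hence
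\[
|I_2|\le CA^2R^{3-2\alpha}+C\int_{\{r\ge R\}}\frac{|u_\theta|}{r}\,|\omega_z|\dd x,
\]
which tends to zero by \eqref{hardy}.

For $R\ge R_1$, the integrand of $I_3$ vanishes outside the sets $E_\rho\cap\{r\ge R\}$ with
$\rho\ge R/2$. On these sets $|u_r|\le|\nabla\psi|/R$. Using $|H|\le Cc$, \eqref{layer1} and
$w_\rho\le R$, we obtain
\[
|I_3|\le\frac{Cc}{R^2}\sum_{\rho\ge R/2}A\rho^{-\alpha}\,(Ac)^{1/2}\rho^{(3-\alpha)/2}R
\le C(Ac)^{3/2}R^{(1-3\alpha)/2}=C(\mu A)^{3/2}.
\]
The assertion now follows from \eqref{id}.
\end{proof}

For part (b) of the theorem we need to bound the swirl in terms of the meridional flow.

\begin{lem}\label{swirl}
Let $\Omega$ be $\R^3$ or an exterior domain. For all sufficiently large $\rho$,
\begin{equation}\label{swirlest}
\iint_{\{\rho\le r\le2\rho\}}\Gamma^2\,|x|^{2-2\alpha}\,r\dA\le CA^2\rho^{9-4\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho\ge2R_0$. The cylindrical shell $Z:=\{\rho/2\le r\le4\rho\}\subset\R^3$ lies in $\Omega$ and
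does not meet the support of $f$. Fix $0\le\vartheta\in C_0^\infty((1/2,4))$ with $\vartheta=1$ on
$[1,2]$, and put
\[
\Lambda(s):=\int_0^s(1+t^2)^{1-\alpha}\dd t,\qquad
\chi:=\vartheta(r/\rho)\,\Lambda(z/\rho),\qquad
\varphi:=-\frac{\partial_z\chi}{r}\,e_r+\frac{\partial_r\chi}{r}\,e_z .
\]
Since $\alpha>3/2$, the function $\Lambda$ is bounded, and so are its derivatives. Hence
$|\nabla\varphi|\le C\rho^{-3}$. If $\chi$ is replaced by $\lambda(z/L)\chi$ with $L\ge\rho$, the
resulting fields are admissible, have compact support and obey the same bound. Their curl is
azimuthal. By \eqref{cyl} and dominated convergence we may let $L\to\infty$ in \eqref{weak}, which
gives
\[
\int_Z\omega_\theta\,(\curl\varphi)_\theta\dd x=\int_Zu\otimes u:\nabla\varphi\dd x
=\int_Z\Big(b\otimes b:\nabla\varphi+u_\theta^2\,\frac{\varphi_r}{r}\Big)\dd x .
\]
Here $-\varphi_r/r=\vartheta(r/\rho)\Lambda'(z/\rho)/(\rho r^2)$ is nonnegative, and it is at least
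$\frac14\rho^{-3}(|x|/\rho)^{2-2\alpha}$ for $\rho\le r\le2\rho$. With \eqref{decA} we conclude that
\[
\int_{\{\rho\le r\le2\rho\}}u_\theta^2\,\Big(\frac{|x|}{\rho}\Big)^{2-2\alpha}\dd x
\le C\int_Z\big(|b|^2+|\omega_\theta|\big)\dd x\le C\big(A^2\rho^{5-2\alpha}+A\rho^{3-\alpha}\big).
\]
As $\alpha<2$ and $A>0$, the first term on the right dominates for large $\rho$. Since
$\Gamma^2\le4\rho^2u_\theta^2$ on the domain of integration, \eqref{swirlest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The assumptions imply $3/2<\alpha<5/3$ and $3/2<\beta<19/12$. Fix $A>A_\alpha$ and $B>B_\beta$,
take $R_0$ from Lemma \ref{decay}, and let $\rho$ run through the numbers $2^kR_0$, $k\ge1$. For large
$R$, the integrand of $J$ vanishes outside $\bigcup_\rho E_\rho$. By \eqref{decB},
\[
\frac{|\Gamma||\nabla\Gamma|}{r}\le CB^2w_\rho^2\,\rho^{-2\beta}\qquad\text{on }E_\rho .
\]
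Put $\delta:=\alpha/2-1/6\in(0,3)$. The relation $\alpha+2\beta=14/3$ is equivalent to
$(3-\alpha)/2-2\beta=\delta-3$. Thus \eqref{layer1} and \eqref{Hbounds} give
\[
|J|\le CA^{1/2}B^2c^{-1/2}\sum_\rho w_\rho^3\,\rho^{\delta-3}
\le CA^{1/2}B^2c^{-1/2}R^\delta=CA^{1/2}B^2\mu^{-1/2},
\]
where the sum was split at $\rho=R$ into two geometric series. By Proposition \ref{reduction},
\[
|\calD|\le C\big((\mu A)^{3/2}+A^{1/2}B^2\mu^{-1/2}\big).
\]
The choice $\mu=BA^{-1/2}$ yields $|\calD|\le CA^{3/4}B^{3/2}$. Letting $A\downarrow A_\alpha$ and
$B\downarrow B_\beta$, we obtain \eqref{mainA}.

(b) Let $\alpha=29/18$ and fix $A>A_\alpha$. The function $\zeta H''(\psi)$ is supported in
\[
K:=\{r\le2R,\ |\psi|\ge c\},
\]
which is compact by \eqref{decA}. Since $|\psi|\le r^2\|u\|_\infty$, the distance from $K$ to the axis
tends to infinity with $R$. For large $R$, both \eqref{decA} and Lemma \ref{swirl} therefore apply on
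$K$. We write $\Gamma\nabla\Gamma=\frac12\nabla\Gamma^2$, integrate by parts and use the second
equation in \eqref{lap}:
\[
J=-\frac12\iint_K\Gamma^2\Big(\zeta H'''(\psi)\,r|b|^2
+H''(\psi)\big(\zeta'u_z-\zeta\omega_\theta\big)\Big)\dA .
\]
On $K$ we have $c\le|\psi|\le CAr^2|x|^{1-\alpha}$, and consequently
\[
|H''(\psi)|\le\frac Cc\le\frac{CA\,r^2|x|^{1-\alpha}}{c^2},\qquad
|\zeta'u_z-\zeta\omega_\theta|\le\frac{CA|x|^{1-\alpha}}{r}.
\]
The factor multiplying $\Gamma^2$ in the integral is thus bounded by $CA^2c^{-2}r|x|^{2-2\alpha}$.
Summing \eqref{swirlest} over the strips with $\rho=2^{-k}R$, $k\ge0$, that meet $K$, we arrive at
\[
|J|\le CA^4c^{-2}R^{9-4\alpha}=CA^4\mu^{-2}R^{29/3-6\alpha}=CA^4\mu^{-2}.
\]
Proposition \ref{reduction} with $\mu=A^{5/7}$ gives $|\calD|\le CA^{18/7}$, and \eqref{mainB} follows
as $A\downarrow A_\alpha$.

Under condition (i), part (a) with $\alpha=\beta=14/9$ shows that $\calD=0$. Under condition (ii),
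choose $3/2<\alpha<\min\{3/2+\varepsilon,5/3\}$ and $\beta=7/3-\alpha/2$. Then $3/2<\beta<19/12$, so
$A_\alpha=B_\beta=0$, and again $\calD=0$. Under condition (iii), $\calD=0$ by part (b). Finally, if
$f=0$ and $\calD=0$, then $\omega=0$. The zero extension of $u$ is then harmonic in $\R^3$ and tends
to zero at infinity, so $u=0$.
\end{proof}

\end{document}
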